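\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\ba{\mathbf{a}}
\newcommand\bb{\mathbf{b}}
\newcommand\bc{\mathbf{c}}
\newcommand\bp{\mathbf{p}}
\newcommand\bq{\mathbf{q}}
\newcommand\bs{\mathbf{s}}
\newcommand\bt{\mathbf{t}}
\newcommand\bu{\mathbf{u}}
\newcommand\bv{\mathbf{v}}
\newcommand\bbN{\mathbb{N}}
\newcommand\bbR{\mathbb{R}}
\newcommand\bbZ{\mathbb{Z}}
\newcommand\calC{\mathcal{C}}
\newcommand\calF{\mathcal{F}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\DMV}{DMV}
\DeclareMathOperator{\ehr}{ehr}

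\title{Log-concavity of the face numbers of triangulated flow polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The generalized Lidskii formulas of Baldoni and Vergne compute the volume and the
Ehrhart polynomial of a flow polytope with nonnegative net flow. We combine them
with a correlation inequality for integer flows to prove that, for every acyclic
graph and every such net flow, the $f^*$-vector of the flow polytope is
log-concave. Equivalently, the face numbers of any unimodular triangulation are
log-concave. The same holds for the numbers of interior faces. More generally, we
show that the Kostant partition function of a graph and all of its mixed finite
differences are log-submodular on nonnegative net flows. As a consequence, volume
polynomials of flow polytopes have the Rayleigh property, and their mixed volumes
satisfy Fenchel's inequality with an improved, sharp constant.
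\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the paper~\cite{Y}, Yip computed the volumes of the flow polytopes of the
$k$-caracol graphs, using the combinatorial model of Benedetti et al.~\cite{BGHHKMY}
for the {\em generalized Lidskii formula} of Baldoni and Vergne~\cite{BV}. The
$k$-parking numbers which arise there are mixed volumes up to normalization, so the
Aleksandrov--Fenchel inequalities show that they are log-concave.

In this paper, we prove a log-concavity theorem for the lattice point enumerator
of the flow polytope $\calF_G(\ba)$, for every graph and every net flow to which the
Lidskii formulas apply. This family includes the $k$-caracol, Pitman--Stanley,
Tesler and Chan--Robbins--Yuen polytopes.

The Ehrhart polynomial of a $d$-dimensional lattice polytope $P$, and that of its
relative interior, can be written as
$$\ehr_P(x)=\sum_{j=0}^d f^*_j\binom{x-1}{j},\qquad
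\ehr_{P^\circ}(x)=\sum_{j=0}^d f^\circ_j\binom{x-1}{j}.$$
The first sequence is the {\em $f^*$-vector} of Breuer~\cite{Breuer}. In any
unimodular triangulation of $P$, there are $f_j^*$ faces of dimension $j$, and
$f_j^\circ$ of them are interior. Flow polytopes have such triangulations; see for
instance~\cite{Berggren}. These numbers are not mixed volumes in general, and Beck,
Deligeorgaki, Hlavacek and Valencia-Porras~\cite{BDHV} showed that the $f^*$-vector
of a lattice polytope need not even be unimodal. Our main result is the
following.\\

\noindent{\bf Theorem~\ref{thm.main}.} {\em For every graph $G$ as in
Definition~\ref{defn.graph} and every $\ba\in\bbN^n$, the sequences $(f_j^*)$ and
$(f_j^\circ)$ of the flow polytope $\calF_G(\ba)$ are log-concave and have no
internal zeros.}\\

The closest earlier result is due to Huh, Matherne, M\'esz\'aros and
St.~Dizier~\cite{HMMS}, who proved that Kostant partition functions are log-concave
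in the direction of each root. When a single unit of flow enters the graph,
Theorem~\ref{thm.main} can be deduced from their methods and the Lidskii formulas.
For a general net flow, passing from $f_j^*$ to $f_{j+1}^*$ moves several units of
flow at different vertices simultaneously, and inequalities in root directions no
longer suffice.

We therefore use a correlation inequality. If $\bp$ and $\bq$ are net flows which
send all of their supply to one common vertex, then
\begin{equation}\label{eqn.intro}
K_G(\bb)\,K_G(\bb+\bp+\bq)\leq K_G(\bb+\bp)\,K_G(\bb+\bq)
\end{equation}
for every $\bb$, and this remains true in any network with log-concave edge weights
(Theorem~\ref{thm.submodular}). The Lidskii formulas allow us to realize each
finite difference of $K_G$ as a weighted count of flows in a larger network, so the
finite differences inherit the inequality (Theorem~\ref{thm.diagrams}).

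The analogue of~\eqref{eqn.intro} for minimum cost flows is classical;
see Gale and Politof~\cite{GP} and Murota~\cite{Murota}. To pass from optima to
counts, we fix the sum of two flows and iterate. This device is in the spirit of
the folding method of van den Berg and Gandolfi~\cite{BG}, and we claim no novelty
for it. Related log-concavity questions for numbers of integer flows were raised by
Barvinok~\cite{Barvinok}, and were recently studied for totally unimodular polytopes
by Leake and Mohammadi Yekta~\cite{LMY}. Our proofs do not use these works.

We point out that Theorem~\ref{thm.main} falls short of the strongest statement one
might hope for, which is that the $h^*$-vector of $\calF_G(\ba)$ is log-concave.
That statement would imply ours, and we do not prove it (Remark~\ref{rem.hstar}).
See~\cite{Braun, Ferroni} for background on such questions.

The paper has four further sections. In Section~\ref{sec.lidskii}, we recall the
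Lidskii formulas and use them to interpret $f_j^*$ and $f_j^\circ$ as numbers of
{\em stacked diagrams}. In Section~\ref{sec.submodular}, we prove the correlation
inequality. In Section~\ref{sec.logconcave}, we encode stacked diagrams as flows and
prove Theorem~\ref{thm.main}. Finally in Section~\ref{sec.volumes}, we give
applications to mixed volumes and to Fuss-Catalan numbers. Some values are listed
in the Appendix.

\section{Face numbers and the Lidskii formulas}\label{sec.lidskii}

\subsection{Flow polytopes and Kostant partition functions}

Let $\bbN=\bbZ_{\geq0}$, and write $|\bv|$ for the sum of the entries of a vector
$\bv$. For a directed multigraph $(V,E)$ and $f\in\bbR^E$, the {\em net flow} of $f$
is the vector $\partial f\in\bbR^V$ given by
$$\partial f(v)=\sum_{e \text{ leaving } v} f_e-\sum_{e\text{ entering } v}f_e.$$
Its entries sum to zero.

\begin{defn}\label{defn.graph}
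Let $G$ be a directed multigraph on $\{1,\ldots,n+1\}$ with $m$ edges. Assume that
every edge $(i,j)$ has $i<j$, and that each of the vertices $1,\ldots,n$ has an
outgoing edge. For $i=1,\ldots,n$, let $t_i$ and $u_i$ be the out-degree and the
in-degree of $i$, each decreased by one. Let $\bt=(t_1,\ldots,t_n)$,
$\bu=(u_1,\ldots,u_n)$, and $d=m-n=|\bt|$.

For $\bv\in\bbZ^{n+1}$, the {\em Kostant partition function} $K_G(\bv)$ is the
number of $f\in\bbN^{E}$ with $\partial f=\bv$. For $\ba\in\bbN^n$, the {\em flow
polytope} is the lattice polytope
$$\calF_G(\ba)=\{f\in\bbR_{\geq0}^E \mid \partial f=(\ba,-|\ba|)\},$$
and we write $L_G(\ba)=K_G(\ba,-|\ba|)$ for its number of lattice points.
\end{defn}

The Ehrhart polynomial of $\calF_G(\ba)$ is $L_G(x\ba)$. By~\cite[Section 3.4]{BV},
flow polytopes add as Minkowski sums:
$\calF_G(\ba+\ba')=\calF_G(\ba)+\calF_G(\ba')$.

\begin{remark}\label{rem.full}
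Say that $\ba$ is {\em full} if $a_i\geq1$ whenever $i$ has no incoming edge, or
equivalently if $\ba+\bu\in\bbN^n$. In that case every edge lies on a path from the
support of $\ba$ to $n+1$. Hence there is a flow which is positive on all edges, and
$\dim\calF_G(\ba)=d$.

A vertex $i\leq n$ with no incoming edge and with $a_i=0$ carries no flow. Deleting
it preserves both the polytope and the conditions of Definition~\ref{defn.graph}. So
if $\ba\neq0$, we may assume that $\ba$ is full when studying $\calF_G(\ba)$.
\end{remark}

\subsection{The generalized Lidskii formulas}

\begin{theorem}[{\cite{BV}, \cite[Theorem 1.1]{MM}}]\label{thm.lidskii}
For $G$ as in Definition~\ref{defn.graph} and $\ba\in\bbN^n$,
\begin{align*}
L_G(\ba)&=\sum_{\bs}\prod_{i=1}^n\binom{a_i+t_i}{s_i}\cdot K_G(\bs-\bt,0)
=\sum_{\bs}\prod_{i=1}^n\binom{a_i-u_i+s_i-1}{s_i}\cdot K_G(\bs-\bt,0),
\end{align*}
where the sums are over $\bs\in\bbN^n$ with $|\bs|=d$, and binomial coefficients are
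regarded as polynomials in their upper argument.
\end{theorem}

The sums are usually restricted to those $\bs$ which dominate $\bt$, but the other
terms vanish. It is convenient to package the formulas in a linear functional.

\begin{defn}
Let $\Lambda:\bbZ[w_1,\ldots,w_n]\to\bbZ$ be the linear map defined by
$$\Lambda(w^{\bs})=K_G(\bs-\bt,0)\qquad\hbox{for }\bs\in\bbN^n.$$
Note that $\Lambda(w^\bs)=0$ unless $|\bs|=d$. For $\bc\in\bbN^n$, we write
$$(1+w)^{\bc}=\prod_{i=1}^n(1+w_i)^{c_i}=\sum_{\alpha\in\bbN^n}\binom{\bc}{\alpha}w^\alpha,
\qquad\hbox{where}\quad \binom{\bc}{\alpha}=\prod_{i=1}^n\binom{c_i}{\alpha_i}.$$
\end{defn}

\begin{corollary}\label{cor.lambda}
For $\ba\in\bbN^n$, we have $L_G(\ba)=\Lambda\big((1+w)^{\ba+\bt}\big)$. If $\ba$ is
full and $P=\calF_G(\ba)$, then for all integers $x\geq1$,
$$\ehr_{P^\circ}(x)=\Lambda\big((1+w)^{x\ba+\bu}\big).$$
\end{corollary}

\begin{proof}
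The first claim restates the first formula of Theorem~\ref{thm.lidskii}. If $\ba$ is
full, then $\dim P=d$, and Ehrhart--Macdonald reciprocity~\cite[Theorem 4.1]{BR} gives
$\ehr_{P^\circ}(x)=(-1)^d\ehr_P(-x)$. Now apply the second formula of
Theorem~\ref{thm.lidskii}, together with
$$\binom{-xa_i-u_i+s_i-1}{s_i}=(-1)^{s_i}\binom{xa_i+u_i}{s_i}$$
and $|\bs|=d$.
\end{proof}

\subsection{Stacked diagrams}

We picture $\bc\in\bbN^n$ as an array with $c_i$ boxes in the $i$-th column.

\begin{defn}\label{defn.stacked}
Let $\bc^0\in\bbN^n$, and let $\calC=(\bc^1,\ldots,\bc^r)$ be a possibly empty list of
vectors in $\bbN^n$. A {\em stacked diagram} of type $(\bc^0;\calC)$ is a tuple
$(S_0,S_1,\ldots,S_r,f)$ such that
\begin{enumerate}
\item[(a)] $S_\ell$ is a set of boxes of the array $\bc^\ell$, for $\ell=0,\ldots,r$,
\item[(b)] the sets $S_1,\ldots,S_r$ are nonempty,
\item[(c)] $f$ is a nonnegative integer flow on $G$ with $\partial f=(\bs-\bt,0)$, where
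$s_i$ is the total number of chosen boxes in the $i$-th columns of all the arrays.
\end{enumerate}
The number of stacked diagrams of this type is
\begin{equation}\label{eqn.D}
D(\bc^0;\calC)=\Lambda\Big((1+w)^{\bc^0}\prod_{\ell=1}^r\big((1+w)^{\bc^\ell}-1\big)\Big).
\end{equation}
\end{defn}

For $\ba\in\bbN^n$, let $\Delta_\ba$ be the difference operator
$\Delta_\ba F(\bb)=F(\bb+\ba)-F(\bb)$.

\begin{prop}\label{prop.stacked}
For $\bb,\ba^1,\ldots,\ba^r\in\bbN^n$,
$$\Delta_{\ba^1}\cdots\Delta_{\ba^r}L_G(\bb)=D(\bb+\bt;\ba^1,\ldots,\ba^r).$$
Moreover, if $\ba$ is full, then the polytope $\calF_G(\ba)$ has
$$f_j^*=D(\ba+\bt;\underbrace{\ba,\ldots,\ba}_{j})\qquad\hbox{and}\qquad
f_j^\circ=D(\ba+\bu;\underbrace{\ba,\ldots,\ba}_{j}).$$
\end{prop}

\begin{proof}
Applying $\Delta_\ba$ to the function $\bb\mapsto(1+w)^{\bb+\bt}$ multiplies it by
$(1+w)^\ba-1$, so the first claim follows from Corollary~\ref{cor.lambda}. By Newton's
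interpolation formula, $f_j^*$ and $f_j^\circ$ are the $j$-th forward differences at
$x=1$ of $\ehr_P(x)$ and $\ehr_{P^\circ}(x)$. The remaining claims follow in the same
way.
\end{proof}

\begin{example}\label{eg.tesler}
Let $G$ be the complete graph on four vertices and $\ba=(1,1,1)$. Then $\bt=(2,1,0)$,
and $\Lambda$ takes the value $1$ on $w_1^3$ and $w_1^2w_2$ and vanishes on all other
monomials. Thus
$$L_G(x\ba)=\binom{x+2}{3}+\binom{x+2}{2}(x+1),$$
whose values at $x=1,2,3,4$ are $7,22,50,95$. The $f^*$-vector is $(7,15,13,4)$. In a
stacked diagram counted by $f_3^*$, each of $S_1,S_2,S_3$ is a single box and $S_0$ is
empty, so $f_3^*=\Lambda((w_1+w_2+w_3)^3)=4$.
\end{example}

\section{A correlation inequality for integer flows}\label{sec.submodular}

\subsection{Weighted networks}

In this section, $(V,E)$ is any finite directed multigraph with $E\neq\emptyset$.
Directed cycles are allowed.

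\begin{defn}
A {\em weight} is a function $\phi:\bbZ\to\bbR_{\geq0}$ whose support is a finite
(possibly empty) interval, and which satisfies $\phi(k)^2\geq\phi(k-1)\phi(k+1)$ for
all $k$. A {\em weighting} $\omega$ of $(V,E)$ assigns a weight $\omega_e$ to each edge.
For $f\in\bbZ^E$ and $\bv\in\bbZ^V$, let
$$\omega(f)=\prod_{e\in E}\omega_e(f_e),\qquad
K_\omega(\bv)=\sum_{f\in\bbZ^E,\ \partial f=\bv}\omega(f).$$
The {\em size} of $\omega$ is the sum of the cardinalities of the supports of the
$\omega_e$.
\end{defn}

Products of weights are weights, and so are their reflections $k\mapsto\phi(z-k)$.
Since $\log\phi$ is concave on its support, every weight satisfies
\begin{equation}\label{eqn.inward}
\phi(k+g)\,\phi(k'-g)\geq\phi(k)\,\phi(k')
\quad\hbox{whenever $g$ lies weakly between $0$ and $k'-k$.}
\end{equation}

\begin{defn}
Let $\rho\in V$. A vector $\bp\in\bbZ^V$ is {\em rooted at $\rho$} if $|\bp|=0$ and
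$p_v\geq0$ for all $v\neq\rho$.
\end{defn}

For the rest of this section, we fix $\bb\in\bbZ^V$ and two vectors $\bp,\bq$ rooted at
the same vertex $\rho$. We begin with the standard exchange property of flows.

\begin{lemma}\label{lem.exchange}
Suppose $f,f'\in\bbZ^E$ satisfy $\partial f=\bb$ and $\partial f'=\bb+\bp+\bq$. Then there
is $g\in\bbZ^E$ with $\partial g=\bp$ such that, for every weighting $\omega$,
$$\omega(f+g)\,\omega(f'-g)\geq\omega(f)\,\omega(f').$$
\end{lemma}

\begin{proof}
Reverse the edges on which $f'-f$ is negative. Then $f'-f$ becomes a nonnegative integer
flow with net flow $\bp+\bq$, and $\rho$ is the only vertex at which this net flow can be
negative. Such a flow is a sum of directed cycles and of directed paths ending at $\rho$,
with exactly $p_v+q_v$ paths starting at each $v\neq\rho$. Choose $p_v$ of the paths
starting at each $v\neq\rho$, and let $g$ be the sum of the chosen paths, expressed in the
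original orientation. Then $\partial g=\bp$, and each $g_e$ lies weakly between $0$ and
$f'_e-f_e$. Now apply~\eqref{eqn.inward} to each edge.
\end{proof}

\subsection{Folding a weighting}

We wish to show that the {\em defect}
$$\delta(\omega)=K_\omega(\bb+\bp)\,K_\omega(\bb+\bq)-K_\omega(\bb)\,K_\omega(\bb+\bp+\bq)$$
is nonnegative. Lemma~\ref{lem.exchange} does not give this directly, because the map
$(f,f')\mapsto(f+g,f'-g)$ need not be injective.

\begin{defn}
Let $Z=\{z\in\bbZ^E\mid\partial z=2\bb+\bp+\bq\}$. For $z\in Z$, the {\em fold} of
$\omega$ at $z$ is the weighting $\omega^z$ given by
$$\omega^z_e(k)=\omega_e(k)\,\omega_e(z_e-k).$$
A weighting $\eta$ is {\em symmetric about $z$} if $\eta_e(k)=\eta_e(z_e-k)$ for all $e$
and $k$. Note that $\omega^z$ is symmetric about $z$.
\end{defn}

\begin{lemma}\label{lem.fold}
Let $\omega$ be a weighting, and let $\eta$ be a weighting which is symmetric about some
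$z\in Z$. Then
\begin{enumerate}
\item[(a)] $\delta(\omega)=\sum_{y\in Z}\big(K_{\omega^y}(\bb+\bp)-K_{\omega^y}(\bb)\big)$,
\item[(b)] $\delta(\eta)=K_\eta(\bb+\bp)^2-K_\eta(\bb)^2$, and
\item[(c)] for each $f$ with $\partial f=\bb$, there is $h$ with $\partial h=\bb+\bp$ and
$\eta(h)\geq\eta(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bv+\bv'=2\bb+\bp+\bq$. Grouping pairs of flows with net flows $\bv$ and $\bv'$
according to their sum $y$ gives
$$K_\omega(\bv)\,K_\omega(\bv')=\sum_{y\in Z}\ \sum_{\partial f=\bv}\omega(f)\,\omega(y-f)
=\sum_{y\in Z}K_{\omega^y}(\bv),$$
where only finitely many terms are nonzero. Taking $\bv=\bb+\bp$ and $\bv=\bb$ proves~(a).

The involution $f\mapsto z-f$ preserves $\eta$ and exchanges the net flows $\bv$ and $\bv'$.
Hence $K_\eta(\bv)=K_\eta(\bv')$, which proves~(b).

For~(c), apply Lemma~\ref{lem.exchange} to $f$ and $f'=z-f$, and let $h=f+g$. Since
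$f'-g=z-h$, the inequality of that lemma reads $\eta(h)^2\geq\eta(f)^2$.
\end{proof}

\subsection{Log-submodularity}

\begin{theorem}\label{thm.submodular}
Let $\omega$ be a weighting of $(V,E)$, let $\bb\in\bbZ^V$, and let $\bp,\bq$ be rooted at
the same vertex. Then
$$K_\omega(\bb)\,K_\omega(\bb+\bp+\bq)\leq K_\omega(\bb+\bp)\,K_\omega(\bb+\bq).$$
\end{theorem}

\begin{proof}
We prove that $\delta(\omega)\geq0$ by induction on the size of $\omega$. If some $\omega_e$
is identically zero, then $\delta(\omega)=0$. Otherwise let $[\lambda_e,\mu_e]$ be the support
of $\omega_e$, and define $z\in\bbZ^E$ by $z_e=\lambda_e+\mu_e$.

Let $\theta$ be any weighting with the same supports as $\omega$, and let $y\in Z$ with
$y\neq z$. The support of $\theta^y_e$ is
$$[\lambda_e,\mu_e]\cap[y_e-\mu_e,\,y_e-\lambda_e],$$
which is a proper subset of $[\lambda_e,\mu_e]$ when $y_e\neq z_e$. So $\theta^y$ has smaller
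size than $\omega$, and $\delta(\theta^y)\geq0$ by induction. By Lemma~\ref{lem.fold}(b), this
means that $K_{\theta^y}(\bb+\bp)\geq K_{\theta^y}(\bb)$. Thus every term with $y\neq z$ in
Lemma~\ref{lem.fold}(a) is nonnegative. If $z\notin Z$, then taking $\theta=\omega$ finishes
the proof. If $z\in Z$, then we have shown that
\begin{equation}\label{eqn.oneterm}
\delta(\theta)\geq K_{\theta^z}(\bb+\bp)-K_{\theta^z}(\bb)
\end{equation}
for every weighting $\theta$ with the same supports as $\omega$.

Let $\eta=\omega^z$. By~\eqref{eqn.oneterm}, it suffices to show that
$K_\eta(\bb+\bp)\geq K_\eta(\bb)$. Suppose instead that $K_\eta(\bb)>K_\eta(\bb+\bp)$. Then
$K_\eta(\bb)>0$, so by Lemma~\ref{lem.fold}(c), the maximum of $\eta(h)$ over all $h$ with
$\partial h=\bb+\bp$ is positive. After multiplying one of the weights $\eta_e$ by a positive
constant, we may assume that this maximum is $1$. Using Lemma~\ref{lem.fold}(c) again, we
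have $\eta(f)\leq1$ whenever $\partial f=\bb$.

For $k\geq0$, let $\eta_k$ be the weighting obtained by raising each $\eta_e$ to the power
$2^k$. It has the same supports as $\omega$, it is symmetric about $z$, and its fold at $z$ is
$\eta_{k+1}$. Put
$$A_k=K_{\eta_k}(\bb+\bp),\qquad B_k=K_{\eta_k}(\bb).$$
By our normalization, $A_k\geq1$ and $B_k\leq B_0$ for all $k$. On the other hand,
\eqref{eqn.oneterm} with $\theta=\eta_k$ and Lemma~\ref{lem.fold}(b) give
$A_k^2-B_k^2\geq A_{k+1}-B_{k+1}$. That is,
$$B_{k+1}-A_{k+1}\geq(B_k-A_k)(B_k+A_k).$$
If $B_k>A_k$, then $B_k+A_k>2$. Since $B_0>A_0$, it follows inductively that
$$B_k-A_k\geq2^k(B_0-A_0)>0\qquad\hbox{for all }k.$$
This contradicts $B_k\leq B_0$.
\end{proof}

Since $G$ is acyclic, the flows on $G$ with a given net flow are bounded. Taking each
$\omega_e$ to be the indicator function of a sufficiently long interval $[0,N]$, we
obtain~\eqref{eqn.intro}.

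\begin{example}
The common root is essential. Let $G$ have the four edges $(1,3)$, $(1,4)$, $(2,3)$, $(2,4)$,
and let $\bp=(1,0,-1,0)$ and $\bq=(0,1,0,-1)$. Counting nonnegative integer flows, we find
$K_G(0)=K_G(\bp)=K_G(\bq)=1$, while $K_G(\bp+\bq)=2$.
\end{example}

\section{Log-concavity of the face numbers}\label{sec.logconcave}

We return to the setting of Definition~\ref{defn.graph}.

\subsection{Stacked diagrams as flows}

Fix $\bc^0$ and $\calC=(\bc^1,\ldots,\bc^r)$ as in Definition~\ref{defn.stacked}. For
$\alpha\in\bbN^n$, let
$$W(\alpha)=\Lambda\Big(w^\alpha(1+w)^{\bc^0}\prod_{\ell=1}^r\big((1+w)^{\bc^\ell}-1\big)\Big),$$
so that $W(0)=D(\bc^0;\calC)$. The observation behind the next definition is that the
requirement $S_\ell\neq\emptyset$ is a lower bound on the flow through a single edge.

\begin{defn}\label{defn.network}
The {\em stacked network} is obtained from $G$ by adding vertices
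$\rho,\gamma_1,\ldots,\gamma_r$. Its edges and its weighting $\omega$ are as follows.
\begin{enumerate}
\item[(a)] Each edge of $G$ has as its weight the indicator function of $[0,d]$.
\item[(b)] For $i=1,\ldots,n$, there is an edge $(\rho,i)$ with weight
$k\mapsto\binom{c^0_i}{k}$.
\item[(c)] For $\ell=1,\ldots,r$, there is an edge $(\rho,\gamma_\ell)$ whose weight is the
indicator function of $[1,d]$.
\item[(d)] For $\ell=1,\ldots,r$ and $i=1,\ldots,n$, there is an edge $(\gamma_\ell,i)$ with
weight $k\mapsto\binom{c^\ell_i}{k}$.
\end{enumerate}
Here $\binom{c}{k}=0$ unless $0\leq k\leq c$. Let $\bb$ be the vector with entries $-t_i$ at
$i=1,\ldots,n$, entry $d$ at $\rho$, and zeros elsewhere. For $\alpha\in\bbN^n$, let
$\bp_\alpha$ be the vector with entries $\alpha_i$ at $i=1,\ldots,n$, entry $-|\alpha|$ at
$\rho$, and zeros elsewhere.
\end{defn}

\begin{lemma}\label{lem.network}
For all $\alpha\in\bbN^n$, we have $W(\alpha)=K_\omega(\bb+\bp_\alpha)$.
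\end{lemma}

\begin{proof}
Expanding the product which defines $W(\alpha)$ gives
\begin{equation}\label{eqn.expand}
W(\alpha)=\sum_{\sigma^0,\ldots,\sigma^r}\ \prod_{\ell=0}^r\binom{\bc^\ell}{\sigma^\ell}\cdot
K_G(\bs-\bt,0),\qquad \bs=\alpha+\sigma^0+\cdots+\sigma^r,
\end{equation}
where the sum is over $\sigma^0,\ldots,\sigma^r\in\bbN^n$ with $\sigma^1,\ldots,\sigma^r\neq0$
and $|\bs|=d$.

Now consider a flow of nonzero weight on the stacked network. Let $\sigma^0_i$ and
$\sigma^\ell_i$ be its values on $(\rho,i)$ and $(\gamma_\ell,i)$, let $f$ be its restriction to
$G$, and define $\bs$ as above. The net flow is $\bb+\bp_\alpha$ if and only if the following
three conditions hold.
\begin{enumerate}
\item[(i)] The edge $(\rho,\gamma_\ell)$ carries $|\sigma^\ell|$ units, for each $\ell\geq1$.
This is the condition at $\gamma_\ell$.
\item[(ii)] $\partial f=(\bs-\bt,0)$. This is the condition at the vertices of $G$.
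\item[(iii)] $|\bs|=d$. Given (i), this is the condition at $\rho$.
\end{enumerate}
The lower bound in Definition~\ref{defn.network}(c) says precisely that $\sigma^\ell\neq0$. The
upper bounds in (a) and (c) impose no restriction on the terms of~\eqref{eqn.expand}. Indeed,
$|\sigma^\ell|\leq|\bs|=d$, and since $G$ is acyclic, the value of $f$ on any edge is at most
the sum of the positive entries of $\bs-\bt$, which is at most $d$. The weight of the flow is
$\prod_\ell\binom{\bc^\ell}{\sigma^\ell}$, so $K_\omega(\bb+\bp_\alpha)$ is the
sum~\eqref{eqn.expand}.
\end{proof}

\begin{theorem}\label{thm.diagrams}
For all $\bc^0,\bc,\bc'\in\bbN^n$ and every list $\calC$ of vectors in $\bbN^n$,
$$D(\bc^0;\calC)\cdot D(\bc^0;\calC,\bc,\bc')\leq D(\bc^0;\calC,\bc)\cdot D(\bc^0;\calC,\bc').$$
\end{theorem}

\begin{proof}
The functions in Definition~\ref{defn.network} are weights, the vectors $\bp_\alpha$ are all
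rooted at $\rho$, and $\bp_{\alpha+\beta}=\bp_\alpha+\bp_\beta$. So
Theorem~\ref{thm.submodular} and Lemma~\ref{lem.network} give
\begin{equation}\label{eqn.W}
W(0)\,W(\alpha+\beta)\leq W(\alpha)\,W(\beta)\qquad\hbox{for all }\alpha,\beta\in\bbN^n.
\end{equation}
By~\eqref{eqn.D},
$$D(\bc^0;\calC,\bc)=\sum_{\alpha\neq0}\binom{\bc}{\alpha}W(\alpha),\qquad
D(\bc^0;\calC,\bc,\bc')=\sum_{\alpha,\beta\neq0}\binom{\bc}{\alpha}\binom{\bc'}{\beta}W(\alpha+\beta).$$
The result follows on multiplying~\eqref{eqn.W} by $\binom{\bc}{\alpha}\binom{\bc'}{\beta}$ and
summing over $\alpha,\beta\neq0$.
\end{proof}

\subsection{Finite differences of the Kostant partition function}

\begin{theorem}\label{thm.differences}
Let $\ba^1,\ldots,\ba^r\in\bbN^n$ with $r\geq0$, and let
$F=\Delta_{\ba^1}\cdots\Delta_{\ba^r}L_G$. Then for all $\bb,\ba,\ba'\in\bbN^n$,
\begin{enumerate}
\item[(a)] $F(\bb)\cdot\Delta_\ba\Delta_{\ba'}F(\bb)\leq\Delta_\ba F(\bb)\cdot\Delta_{\ba'}F(\bb)$, and
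\item[(b)] $F(\bb)\,F(\bb+\ba+\ba')\leq F(\bb+\ba)\,F(\bb+\ba')$.
\end{enumerate}
In particular, the sequence $\big(\Delta_\ba^jL_G(\bb)\big)_{j\geq0}$ is log-concave.
\end{theorem}

\begin{proof}
Part (a) is Theorem~\ref{thm.diagrams}, rewritten using Proposition~\ref{prop.stacked}.
Expanding the differences shows that the right side minus the left side is the same
expression in (a) and in (b). For the last claim, take all of the vectors $\ba^\ell$ and $\ba'$
equal to $\ba$ in part (a).
\end{proof}

\subsection{The $f^*$-vector of a flow polytope}

We can now prove the main result.

\begin{theorem}\label{thm.main}
For every graph $G$ as in Definition~\ref{defn.graph} and every $\ba\in\bbN^n$, the sequences
$(f_j^*)$ and $(f_j^\circ)$ of the flow polytope $\calF_G(\ba)$ are log-concave and have no
internal zeros. In particular, in every unimodular triangulation of $\calF_G(\ba)$, the face
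numbers and the interior face numbers are log-concave and unimodal.
\end{theorem}

\begin{proof}
If $\ba=0$, then the polytope is a point. Otherwise we may assume by Remark~\ref{rem.full} that
$\ba$ is full, so that $\ba+\bt$ and $\ba+\bu$ both lie in $\bbN^n$. For $j\geq1$, apply
Theorem~\ref{thm.diagrams} with $\calC$ consisting of $j-1$ copies of $\ba$, and with
$\bc=\bc'=\ba$. By Proposition~\ref{prop.stacked}, the choices $\bc^0=\ba+\bt$ and
$\bc^0=\ba+\bu$ give respectively
$$f^*_{j-1}f^*_{j+1}\leq(f_j^*)^2\qquad\hbox{and}\qquad
f^\circ_{j-1}f^\circ_{j+1}\leq(f_j^\circ)^2.$$

It remains to consider the zeros. Write $\ehr_P(x)=\sum_ih_i^*\binom{x+d-i}{d}$, where $h_0^*=1$
and $h_i^*\geq0$ by Stanley's theorem~\cite[Theorem 3.12]{BR}. By reciprocity,
$\ehr_{P^\circ}(x)=\sum_ih_i^*\binom{x+i-1}{d}$. The Vandermonde identity then gives
\begin{equation}\label{eqn.fh}
f_j^*=\sum_ih_i^*\binom{d+1-i}{d-j},\qquad f_j^\circ=\sum_ih_i^*\binom{i}{d-j}.
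\end{equation}
Thus $f_j^*>0$ for $0\leq j\leq d$, and $f_j^\circ>0$ exactly when $d-\deg h^*\leq j\leq d$.
\end{proof}

\begin{remark}\label{rem.hstar}
By~\eqref{eqn.fh}, we have $\sum_jf_j^\circ x^{d-j}=h^*(1+x)$. So Theorem~\ref{thm.main} shows
that the coefficients of $h^*(1+x)$ are log-concave. The substitution $x\mapsto1+x$ preserves
log-concavity with no internal zeros (see~\cite{Brenti}), but its inverse does not. Our argument
therefore leaves open whether $h^*(x)$ itself is log-concave for all $\ba\in\bbN^n$. It also
does not cover net flows with several sources and several sinks, such as those of
transportation polytopes, since Theorem~\ref{thm.lidskii} is not available for them.
\end{remark}

\section{Mixed volumes and Fuss-Catalan numbers}\label{sec.volumes}

\subsection{Discrete mixed volumes}

The {\em discrete mixed volume} of lattice polytopes $P_1,\ldots,P_r$, studied by
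Bihan~\cite{Bihan} and by Jochemko and Sanyal~\cite{JS}, is
$$\DMV(P_1,\ldots,P_r)=\sum_{I\subseteq\{1,\ldots,r\}}(-1)^{r-|I|}\,
\#\Big(\sum_{i\in I}P_i\Big),$$
where $\#$ denotes the number of lattice points. For $P_\ell=\calF_G(\ba^\ell)$, this is
$\Delta_{\ba^1}\cdots\Delta_{\ba^r}L_G(0)$. Theorem~\ref{thm.differences} gives the following.

\begin{corollary}
Let $A,A',B,P_1,\ldots,P_r$ be flow polytopes of $G$ with net flows in $\bbN^n$, and abbreviate
$\mathcal P=(P_1,\ldots,P_r)$. Then
\begin{align*}
\#(B)\cdot\#(B+A+A')&\leq\#(B+A)\cdot\#(B+A'),\\
\DMV(\mathcal P)\cdot\DMV(\mathcal P,A,A')&\leq\DMV(\mathcal P,A)\cdot\DMV(\mathcal P,A').
\end{align*}
\end{corollary}

\subsection{The Rayleigh property of the volume polynomial}

By Theorem~\ref{thm.lidskii}, $L_G$ is a polynomial of degree at most $d$. Its homogeneous part
of degree $d$, multiplied by $d!$, is the normalized $d$-dimensional volume
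$V_G(\ba)=\vol\calF_G(\ba)$. We normalize mixed volumes so that $\MV(P,\ldots,P)=\vol P$, and
write $B^k$ for $k$ copies of $B$.

\begin{theorem}\label{thm.rayleigh}
Let $0\leq r\leq d-2$ and $k=d-r$. Let $A,A',B,P_1,\ldots,P_r$ be flow polytopes of $G$ with net
flows in $\bbN^n$, and abbreviate $\mathcal P=(P_1,\ldots,P_r)$. Then
$$\MV(B^k,\mathcal P)\cdot\MV(A,A',B^{k-2},\mathcal P)\leq
\frac{k}{k-1}\,\MV(A,B^{k-1},\mathcal P)\cdot\MV(A',B^{k-1},\mathcal P),$$
and the constant is best possible. Moreover, on $\bbR_{\geq0}^n$ we have the Rayleigh inequalities
$$V_G\cdot\frac{\partial^2V_G}{\partial a_i\,\partial a_j}\leq
\frac{\partial V_G}{\partial a_i}\cdot\frac{\partial V_G}{\partial a_j}
\qquad\hbox{for all }i,j.$$
\end{theorem}

\begin{proof}
Let $\ba,\ba',\bb,\ba^1,\ldots,\ba^r$ be the respective net flows. Write $\nabla_\ba$ for the
directional derivative along $\ba$, and let $H=\nabla_{\ba^1}\cdots\nabla_{\ba^r}V_G$. Apply
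Theorem~\ref{thm.differences}(a) at the point $N\bb$, divide by $N^{2k-2}$, and let
$N\to\infty$. This gives
\begin{equation}\label{eqn.rayleigh}
H(\bb)\cdot\nabla_\ba\nabla_{\ba'}H(\bb)\leq\nabla_\ba H(\bb)\cdot\nabla_{\ba'}H(\bb).
\end{equation}
Taking $r=0$ gives the Rayleigh inequalities at integer points, and they extend to
$\bbR_{\geq0}^n$ by homogeneity and continuity. Since $\calF_G$ is Minkowski additive, with
$\kappa=d!/k!$ we have
\begin{align*}
H(\bb)&=\kappa\,\MV(B^k,\mathcal P),\\
\nabla_\ba H(\bb)&=\kappa k\,\MV(A,B^{k-1},\mathcal P),\\
\nabla_\ba\nabla_{\ba'}H(\bb)&=\kappa k(k-1)\,\MV(A,A',B^{k-2},\mathcal P).
\end{align*}
Substituting these into~\eqref{eqn.rayleigh} proves the inequality for mixed volumes.

To see that the constant is sharp, let $G$ have two parallel edges $(i,n+1)$ for each $i\leq n$
and no other edges. Then $d=n$ and $V_G=n!\,a_1\cdots a_n$. If $\ba,\ba',\ba^1,\ldots,\ba^r$ are
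distinct standard basis vectors and $\bb=(1,\ldots,1)$, then both sides
of~\eqref{eqn.rayleigh} are equal to $(n!)^2$.
\end{proof}

\begin{remark}
For arbitrary convex bodies, the inequality of Theorem~\ref{thm.rayleigh} holds with the constant
$2$ in place of $k/(k-1)$. This is Fenchel's consequence of the Aleksandrov--Fenchel
inequalities. It corresponds to the weakened Rayleigh property of Lorentzian
polynomials~\cite{BH}.
\end{remark}

\subsection{Volumes of the graphs $\widehat G(k)$}

For $k\geq1$, let $\widehat G(k)$ be the graph obtained from $G$ by adding a vertex $0$ and $k$
parallel edges $(0,i)$ for each $i=1,\ldots,n$. Benedetti et al.~\cite{BGHHKMY} introduced the
polynomial $E_G(k)$ which gives the normalized volume of the flow polytope of $\widehat G(k)$ with
one unit of flow from $0$ to $n+1$.

\begin{corollary}\label{cor.EG}
For every $G$, the coefficients $e_j$ in the expansion $E_G(k)=\sum_je_j\binom{k-1}{j}$ are
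nonnegative and satisfy $e_{j-1}e_{j+1}\leq e_j^2$.
\end{corollary}

\begin{proof}
Let $\mathbf 1=(1,\ldots,1)$. The volume of a flow polytope with unit flow is the Kostant
partition function evaluated at the shifted in-degrees, with net flow zero at the first vertex
(see~\cite{MM} or~\cite[Section 2.2]{Y}). Hence $E_G(k)=L_G(\bu+k\mathbf 1)$ for $k\geq1$, and
$e_j=\Delta_{\mathbf 1}^jL_G(\bu+\mathbf 1)$. Since $\bu+\mathbf 1\in\bbN^n$, the result follows
from Proposition~\ref{prop.stacked} and Theorem~\ref{thm.differences}.
\end{proof}

\begin{example}
When $G$ is the Pitman--Stanley graph on $a+1$ vertices, $\widehat G(k)$ is the $k$-multicaracol
graph, and $E_G(k)$ is the generalized Fuss-Catalan number $\Cat(a,ka-1)$
by~\cite[Section 5.1]{Y}. For $a=4$, its values at $k=1,2,3,4$ are $5,30,91,204$, so
$$\Cat(4,4k-1)=5+25\binom{k-1}{1}+36\binom{k-1}{2}+16\binom{k-1}{3}.$$
\end{example}

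\appendix
\section{Some log-concave sequences}

The first table lists face numbers of flow polytopes of the complete graph on $n+1$ vertices. The
second lists the coefficients of Corollary~\ref{cor.EG} for $\Cat(a,ka-1)$.

$$
\begin{array}{lll}
\hline
\ba & (f_0^*,\ldots,f_d^*) & (f_0^\circ,\ldots,f_d^\circ)\\
\hline
(1,1,1) & (7,15,13,4) & (0,0,3,4)\\
(1,0,0,0) & (8,27,50,55,36,13,2) & (0,0,0,0,0,1,2)\\
(1,1,1,1) & (40,311,1024,1751,1640,801,160) & (0,0,0,34,194,319,160)\\
\hline
\end{array}
$$

$$
\begin{array}{clllll}
\hline
a\backslash j&0&1&2&3&4\\
\hline
2&1&1\\
3&2&5&3\\
4&5&25&36&16\\
5&14&129&340&350&125\\
\hline
\end{array}
$$

\begin{thebibliography}{99}

\bibitem{BV} W.~Baldoni and M.~Vergne, {\em Kostant partitions functions and flow polytopes},
Transform. Groups 13 (2008), 447--469.

\bibitem{Barvinok} A.~Barvinok, {\em Brunn--Minkowski inequalities for contingency tables and
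integer flows}, Adv. Math. 211 (2007), 105--122.

\bibitem{BDHV} M.~Beck, D.~Deligeorgaki, M.~Hlavacek and J.~Valencia-Porras, {\em Inequalities for
$f^*$-vectors of lattice polytopes}, arXiv:2210.12271.

\bibitem{BR} M.~Beck and S.~Robins, {\em Computing the Continuous Discretely}, 2nd ed., Springer,
2015.

\bibitem{BGHHKMY} C.~Benedetti, R.~S.~Gonz\'alez D'Le\'on, C.~R.~H.~Hanusa, P.~E.~Harris, A.~Khare,
A.~H.~Morales and M.~Yip, {\em A combinatorial model for computing volumes of flow polytopes},
Trans. Amer. Math. Soc. 372 (2019), 3369--3404.

\bibitem{BG} J.~van den Berg and A.~Gandolfi, {\em BK-type inequalities and generalized
random-cluster representations}, Probab. Theory Related Fields 157 (2013), 157--181.

\bibitem{Berggren} J.~Berggren, {\em Framing triangulations for arbitrary integer flow polytopes},
arXiv:2605.24328.

\bibitem{Bihan} F.~Bihan, {\em Irrational mixed decomposition and sharp fewnomial bounds for
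tropical polynomial systems}, Discrete Comput. Geom. 55 (2016), 907--933.

\bibitem{BH} P.~Br\"and\'en and J.~Huh, {\em Lorentzian polynomials}, Ann. of Math. 192 (2020),
821--891.

\bibitem{Braun} B.~Braun, {\em Unimodality problems in Ehrhart theory}, arXiv:1505.07377.

\bibitem{Brenti} F.~Brenti, {\em Log-concave and unimodal sequences in algebra, combinatorics, and
geometry: an update}, Contemp. Math. 178 (1994), 71--89.

\bibitem{Breuer} F.~Breuer, {\em Ehrhart $f^*$-coefficients of polytopal complexes are non-negative
integers}, Electron. J. Combin. 19(4) (2012), Paper 16.

\bibitem{Ferroni} L.~Ferroni, {\em Unimodality shenanigans in Ehrhart theory}, arXiv:2609.10513.

\bibitem{GP} D.~Gale and T.~Politof, {\em Substitutes and complements in network flow problems},
Discrete Appl. Math. 3 (1981), 175--186.

\bibitem{HMMS} J.~Huh, J.~P.~Matherne, K.~M\'esz\'aros and A.~St.~Dizier, {\em Logarithmic concavity
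of Schur and related polynomials}, Trans. Amer. Math. Soc. 375 (2022), 4411--4427.

\bibitem{JS} K.~Jochemko and R.~Sanyal, {\em Combinatorial mixed valuations}, Adv. Math. 319 (2017),
630--652.

\bibitem{LMY} J.~Leake and M.~Mohammadi Yekta, {\em Log-concavity and approximate counting for
totally unimodular polytopes}, arXiv:2609.39917.

\bibitem{MM} K.~M\'esz\'aros and A.~H.~Morales, {\em Volumes and Ehrhart polynomials of flow
polytopes}, Math. Z. 293 (2019), 1369--1401.

\bibitem{Murota} K.~Murota, {\em Discrete Convex Analysis}, SIAM, 2003.

\bibitem{Y} M.~Yip, {\em A Fuss-Catalan variation of the caracol flow polytope}, arXiv preprint,
2019.

\end{thebibliography}

\end{document}
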